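\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\before}{\vartriangleleft}
\newcommand*{\beforeq}{\trianglelefteq}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cG}{\mathcal{G}}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\sw}{sw}

\title{Doubly exponential bounds for linear orderings of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every linear ordering of $\{0,1\}^n$ is lexicographic on a combinatorial subcube of dimension $\Omega((\log\log n)^{1/4})$, and that some orderings admit no such subcube of dimension larger than $O(\log\log n)$.

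It follows that the length needed to force a monotone subsequence indexed by a proper affine $d$-cube is $2^{2^{d^{\Theta(1)}}}$. This confirms a prediction of Bukh and Sevekari, up to the power of $d$ in the top exponent.
\end{abstract}

\section{Statement of results}
\paragraph{Monotone subsequences.}
A \emph{proper affine $d$-cube} is a set of $2^d$ distinct numbers $x_0+u_1x_1+\dotsb+u_dx_d$, where $u$ ranges over $\{0,1\}^d$. Let $m(d)$ be the least $m$ such that any $m$ distinct reals $a_1,\dotsc,a_m$ have a monotone subsequence indexed by a proper affine $d$-cube. Bukh and Sevekari \cite{bs} proved that $m(d)$ is finite. Their proof rests on the Graham--Rothschild theorem \cite{gr}, whose known bounds \cite{shelah} exceed every tower of fixed height. They predicted that the true growth is doubly exponential. We show that two exponentials are indeed the right number.

\begin{theorem}\label{thm:es}
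We have $2^{(1-o(1))2^d}\leq m(d)\leq 2^{2^{O(d^4)}}$.
\end{theorem}

\paragraph{Orderings of $\{0,1\}^n$.}
As in \cite{bs}, the result on sequences comes from a result on words. Let $p$ be a word of length $n$ over $\{0,1,*_1,\dotsc,*_d\}$ in which all of $*_1,\dotsc,*_d$ appear, with their first appearances in this order. Substituting $u_i$ for each $*_i$ gives a word $p[u]$. The words $p[u]$, for $u\in\{0,1\}^d$, form a \emph{$d$-subcube}. Given a linear ordering $\before$ of $\{0,1\}^n$, we call the subcube \emph{lexicographic} if $u\mapsto p[u]$ is a monotone map from the usual lexicographic ordering $<_{\lex}$ to $\before$. Increasing and decreasing maps correspond to the two orderings of the alphabet.

That lexicographic $d$-subcubes exist for large $n$ is the two-letter case of the main theorem of \cite{bs}. Ordering theorems of this kind go back to Ne\v{s}et\v{r}il, Pr\"omel, R\"odl and Voigt \cite{nprv}. Our main result makes the two-letter case quantitative.

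\begin{theorem}\label{thm:main}
There is a constant $C$ such that, if $n\geq 2^{2^{Cd^4}}$, then every linear ordering of $\{0,1\}^n$ has a lexicographic $d$-subcube. Moreover, we may require that each $*_i$ appears more often than $*_{i+1},\dotsc,*_d$ together.
\end{theorem}

To deduce the upper bound in Theorem~\ref{thm:es}, write $\abs{w}$ for the number of $1$'s in a word $w$. Given distinct reals $a_0,\dotsc,a_n$, order the words by the value of $a_{\abs{w}}$, breaking ties arbitrarily. For the subcube from Theorem~\ref{thm:main} we have $\abs{p[u]}=x_0+\sum u_ix_i$, with $x_i>x_{i+1}+\dotsb+x_d$ for $1\leq i\leq d$. So $\abs{p[u]}$ increases strictly along $<_{\lex}$, and $a_{\abs{p[u]}}$ is monotone.

The same orderings show that the second exponential cannot be removed.

\begin{proposition}\label{prop:lower}
The lower bound in Theorem~\ref{thm:es} holds. Furthermore, if every linear ordering of $\{0,1\}^n$ has a lexicographic $d$-subcube, then $n\geq 2^{(1-o(1))2^{d-1}}$.
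\end{proposition}
\begin{proof}
There are at most $m^{d+1}$ proper affine $d$-cubes in $[m]$, and a random permutation is monotone on a given one with probability $2/(2^d)!$. Hence $m(d)^{d+1}\geq (2^d)!/2$, which gives the first claim.

For the second, let $a_0,\dotsc,a_n$ be a random permutation, and order the words as above. For $u\in\{0,1\}^{d-1}$ we have $\abs{p[u0]}\neq\abs{p[u1]}$. So, on a lexicographic subcube, $a_{\abs{p[u0]}}$ is strictly monotone in $u$. There are at most $(n+1)^d$ maps of the form $u\mapsto\abs{p[u0]}$, and each has this property with probability at most $2/(2^{d-1})!$. Hence $(n+1)^d\geq (2^{d-1})!/2$.
\end{proof}

\paragraph{Arrays and larger alphabets.}
The closest quantitative work concerns the lex-monotone arrays of Fishburn and Graham \cite{fg}. These are relevant because $\{0,1\}^{DN}$ contains a product of $D$ long chains. The results of Buci\'c, Sudakov and Tran \cite{bst} and of Gir\~ao, Kronenberg and Scott \cite{gks} together show that a $D$-dimensional array of side $\exp\exp\exp(C_D\ell^{D-2})$ contains a lex-monotone subarray of side $\ell$. Already for $\ell=2$, this bound is at least quadruply exponential in the dimension.

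We do not treat alphabets with $k\geq 3$ letters, where the theorem of \cite{bs} contains the multidimensional Hales--Jewett theorem. Indeed, given a red/blue coloring of $[k]^n$, put the red words first. In each of the orderings of $[k]^{d+1}$ listed in \cite{bs}, the words that start with the least letter precede those that start with the greatest. One of these two $d$-subcubes is therefore monochromatic. To our knowledge, no tower of fixed height is known to bound that problem, even for $k=3$.

\paragraph{Paper organization.}
In Section~\ref{sec:encoding} we embed a product $X_1\times\dotsb\times X_D$ into the cube at random, so that each factor contains many copies of the later factors. In Section~\ref{sec:boxes} we try to build a lexicographic subcube one direction at a time, starting from the most significant. In Section~\ref{sec:stuck} we show that, if this fails, then the orderings of the next factor depend very little on one of the earlier factors $X_i$. In Section~\ref{sec:proof} we use this to find the subcube among the copies that lie inside $X_i$. Section~\ref{sec:open} lists open problems.

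Several of the tools are standard. We count boxes by convexity, as in Erd\H{o}s \cite{erdos} and in Szemer\'edi's cube lemma \cite{szemeredi}. The choice of a slice in Section~\ref{sec:stuck} uses a pointwise form of Han's inequality \cite{han}, in the spirit of the conditioning argument of Raghavendra and Tan \cite{rt}.

\section{Random encodings}\label{sec:encoding}
Call a family of words $(w_u)_{u\in\{0,1\}^D}$ an \emph{increasing $D$-cube} if the following two conditions hold.
\begin{itemize}
\item There are disjoint nonempty sets of positions $B_1,\dotsc,B_D$, on each of which $w_{0\dotsb0}$ is constant, such that $w_u$ arises from $w_{0\dotsb0}$ by flipping the letters in $\bigcup_{u_i=1}B_i$.
\item If $u<_{\lex}u'$, then $w_u\before w_{u'}$.
\end{itemize}
The cube is \emph{lacunary} if any two of the sizes $\abs{B_i}$ differ by a factor greater than $2$. We shall prove the following.

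\begin{proposition}\label{prop:main}
For every large $D$ there is $n\leq 2^{2^{O(D^4)}}$ such that every linear ordering of $\{0,1\}^n$ has a lacunary increasing $D$-cube.
\end{proposition}

This implies Theorem~\ref{thm:main}. Take $D=6d+O(1)$, and keep $3d$ indices $i$ for which $w_{0\dotsb0}$ has the same letter on $B_i$. Form $d$ groups of at most three of these indices, one group after another. Each group takes, among the indices not yet used, the least index, the index with the least $\min B_i$, and the index with the largest $\abs{B_i}$. In the word $w_{0\dotsb0}$, write $*_g$ on the sets $B_i$ from the $g$th group. The three choices ensure, respectively, that the subcube is lexicographic, that the first appearances are in the right order, and that $*_g$ outnumbers all the later symbols. Larger values of $n$ are handled by fixing the extra letters.

\paragraph{Parameters.}
From now on $D$ is sufficiently large, logarithms are binary, and densities and random choices are uniform. Put
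\[
 \Lambda=2^{10D^2},\qquad K=\Lambda^7,\qquad M=K^{2D},\qquad s_t=M^{5t},\qquad N=2^{s_{D+1}}.
\]
Note that $\log\log N=O(D^4)$.

\paragraph{Codes.}
Let $P_{D+1}$ be a one-point set. For $t=D,\dotsc,1$ define
\[
 X_t=[N]\times P_{t+1}^N,\qquad P_t=X_t\times P_{t+1}.
\]
Thus $P_t=X_t\times\dotsb\times X_D$. The \emph{height} of $x=(\theta,p_1,\dotsc,p_N)\in X_t$ is $\theta$.

We give the elements of these sets binary \emph{codes}, of length $n_t$ in the case of $P_t$. The point of $P_{D+1}$ has the empty code, and the code of $(x,p)\in P_t$ is the concatenation of the codes of $x$ and $p$. The code of $x=(\theta,p_1,\dotsc,p_N)\in X_t$ has $N$ segments of length $1+Nn_{t+1}$. The $\theta$th segment is the letter $1$ followed by the codes of $p_1,\dotsc,p_N$. The earlier segments consist of $1$'s, and the later ones consist of $0$'s.

Distinct elements have distinct codes. If $x'$ is higher than $x$, then the code of $x'$ arises from that of $x$ by turning some $0$'s into $1$'s. If the heights differ by at least $2$, then a whole segment changes.

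Let $n=n_1$, so that $n\leq(2N^2)^D\leq 2^{2^{O(D^4)}}$, and fix an ordering $\before$ of $\{0,1\}^n$. For a permutation $\pi$ of $[n]$ and a point $q\in P_1$, let $f_\pi(q)$ be the word whose $\pi(k)$th letter is the $k$th letter of the code of $q$.

\paragraph{Swaps.}
Let $q=(x_1,\dotsc,x_D)$ and $x_i=(\theta,p_1,\dotsc,p_N)$. Each $p_j$ has a coordinate in $X_t$ for every $t>i$. Given $j\in[N]$ and $I\subseteq\{i+1,\dotsc,D\}$, obtain $q'$ from $q$ by exchanging $x_t$ with the $X_t$-coordinate of $p_j$, for all $t\in I$. This permutes the letters of the code by an involution $\rho$ that depends only on $i,j,I$ and $\theta$. So,
\begin{equation}\label{eq:swap}
 f_{\pi\rho}(q')=f_\pi(q).
\end{equation}
We call the bijection $(\pi,q)\mapsto(\pi\rho,q')$ a \emph{swap}.

\paragraph{Colors.}
Given $\pi$ and $q$, consider the $\abs{P_t}$ points that share their first $t-1$ coordinates with $q$. Order them by their images under $f_\pi$, and cut this list into $2^\tau$ equal intervals, where $0\leq\tau\leq s_t$. Let $F_t^\tau(\pi,q)\in[2^\tau]$ be the number of the interval that contains $q$, and write $F_t=F_t^{s_t}$.

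Call $(\pi,q)$ \emph{sensitive} if, for every $t\in[D]$, replacing $x_t$ by a random element of $X_t$ preserves $F_t(\pi,q)$ with probability at most $2^{-s_t/4}$.

\begin{lemma}\label{lem:sensitive}
At least half of all pairs $(\pi,q)$ are sensitive.
\end{lemma}
\begin{proof}
We show that the condition for a given $t$ fails with probability at most $1/(2D)$. It never fails for $t=D$, so let $t<D$ and $\veps=2^{-s_t/4}$. Once $\pi,x_1,\dotsc,x_{t-1}$ are fixed, $F_t$ cuts $X_t\times P_{t+1}$ into classes of density $\veps^4$. Let $(x,p)\in X_t\times P_{t+1}$ be the rest of $q$, and let $C$ be its class. Let $\alpha$ and $\alpha'$ be the densities of $C$ in $X_t\times\{p\}$ and in $\{x\}\times P_{t+1}$, respectively. We must bound $\Pr[\alpha>\veps]$.

A given class has density above $\veps$ for at most an $\veps^3$ fraction of the $p$'s, and density above $\veps^2$ for at most an $\veps^2$ fraction of the $x$'s. Summing over the $\veps^{-4}$ classes gives $\Pr[\alpha>\veps,\ \alpha'>\veps^2]\leq\veps$.

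Write $x=(\theta,p_1,\dotsc,p_N)$ and $p_0=p$. For $0\leq j\leq4D$, list in increasing order the words obtained from $f_\pi(q)$ by varying $p_j$ alone. Let $R_j$ be the word that comes $\veps^2\abs{P_{t+1}}$ places after $f_\pi(q)$ in this list, or $\infty$ if there is none.

If $\alpha'\leq\veps^2$, then $R_0$ comes after all the words of $C$, because $C$ is an interval. Now let $j\geq1$. For fixed $p$, the $x$'s that lie in a given class, but whose $R_j$ is not a word of that class, have density at most $\veps^2$ in $X_t$. At most $1/\veps$ classes have density above $\veps$ in $X_t\times\{p\}$. So, with probability at most $\veps$, we have $\alpha>\veps$ while $R_j$ is not a word of $C$. Altogether,
\[
 \Pr[\alpha>\veps]\leq(4D+1)\veps+\Pr[R_j\before R_0\text{ for all }1\leq j\leq4D].
\]
By \eqref{eq:swap}, the swap of $p_0$ with $p_j$ exchanges $R_0$ with $R_j$ and fixes the other $R$'s. The last probability is therefore at most $1/(4D+1)$, and the sum is at most $1/(2D)$.
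\end{proof}

\section{Good boxes}\label{sec:boxes}
For $0\leq t\leq D$, a \emph{$t$-box} is a tuple
\[
 (\pi;\ x_1^0,x_1^1,\dotsc,x_t^0,x_t^1;\ x_{t+1},\dotsc,x_D),
\]
where the entries with subscript $i$ lie in $X_i$. Its \emph{corners} are the points $q_u=(x_1^{u_1},\dotsc,x_t^{u_t},x_{t+1},\dotsc,x_D)$, for $u\in\{0,1\}^t$. Its \emph{pattern} is the list of all the numbers $F_i(\pi,q_u)$ with $i\leq t$. The box is \emph{good} if
\begin{itemize}
\item every $(\pi,q_u)$ is sensitive,
\item the heights of $x_i^0$ and $x_i^1$ differ by at least $2$, for every $i\leq t$, and
\item $F_i(\pi,q_u)<F_i(\pi,q_{u'})$ whenever $u<_{\lex}u'$ and $i$ is the first position where they differ.
\end{itemize}
The words $f_\pi(q_u)$ of a good $D$-box form an increasing $D$-cube. It is lacunary because $\abs{B_i}>Nn_{i+1}\geq N\abs{B_{i'}}$ for $i<i'$.

For $t<D$, write a $t$-box as $(c,a)$, where $a=x_{t+1}$ and the \emph{context} $c$ comprises all the other entries. Let $\Phi(c,a)$ be the vector $(F_{t+1}(\pi,q_u))_u$. We write $\Phi<\Phi'$ if the inequality is strict in every coordinate. A family of $t$-boxes is \emph{stuck} if it has no two members $(c,a)$ and $(c,a')$ with $\Phi(c,a)<\Phi(c,a')$.

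\begin{lemma}\label{lem:dichotomy}
Either there is a good $D$-box or, for some $1\leq t<D$, there is a stuck family of good $t$-boxes of density at least $2^{-Ms_t-2}$.
\end{lemma}
\begin{proof}
We try to find, for each $t$ in turn, a family $\cB_t$ of good $t$-boxes with a common pattern, of density at least $2^{-Ms_t}$. Lemma~\ref{lem:sensitive} supplies $\cB_0$.

Suppose that we have $\cB_t$, with $t<D$. Let $\delta=2^{-Ms_t}$, and let $L=2^{2^ts_{t+1}}$ be the number of possible values of $\Phi$. For each context $c$, split $\{a:(c,a)\in\cB_t\}$ according to the value of $\Phi$, and discard the parts of density below $\delta/(2L)$ in $X_{t+1}$. The surviving boxes have density at least $\delta/2$. Call $c$ \emph{extendable} if $\Phi(c,a)<\Phi(c,a')$ for some surviving $(c,a)$ and $(c,a')$.

Assume first that the extendable contexts have density at least $\delta/4$. Then a single pair of values $\Phi<\Phi'$ serves a set of contexts of density at least $\delta/(4L^2)$. The corresponding triples $(c,a,a')$ are $(t+1)$-boxes with a common pattern, and have density at least $\delta^3/(16L^4)$. Since all members of $\cB_t$ have the same pattern, such a box is good unless the heights of $a$ and $a'$ differ by less than $2$. As
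\[
 \frac{\delta^3}{16L^4}-\frac3N\geq2^{-Ms_{t+1}},
\]
we obtain $\cB_{t+1}$.

Otherwise, the surviving boxes whose context is not extendable form a stuck family of density at least $\delta/4$. This cannot happen for $t=0$. In that case $F_1$ would be constant on the boxes with any given context, and sensitivity would bound the density by $2^{-s_1/4}<\delta/4$.
\end{proof}

\section{Stuck families}\label{sec:stuck}
From now on, $t$ and the stuck family $\cB$ are as in the second case of Lemma~\ref{lem:dichotomy}. Put
\[
 X=X_{t+1},\qquad \eta=M^3s_t,\qquad \gamma=M\eta,\qquad s=s_{t+1}=M\gamma.
\]

Let $G=[2K]^t$ and $T=\abs{G}$. A \emph{slice in direction $i$} is a set $\{v\in G:v_i=r\}$. A \emph{cell} is a set $\prod_{i\leq t}\{r_i,r_i'\}$ with $r_i\leq K<r_i'$ for all $i$. An \emph{array} is a tuple
\[
 \omega=\bigl(\pi;\ (x_i^r)_{i\in[t],\,r\in[2K]};\ x_{t+2},\dotsc,x_D\bigr).
\]
Together with an element $a\in X$, it places at each vertex $v\in G$ the point
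\[
 q_v(a)=(x_1^{v_1},\dotsc,x_t^{v_t},a,x_{t+2},\dotsc,x_D).
\]
Each cell then carries a $t$-box, in which $x_i^{r_i},x_i^{r_i'}$ play the roles of $x_i^0,x_i^1$. Call $(\omega,a)$ \emph{admissible} if all these $K^{2t}$ boxes belong to $\cB$. Applying Jensen's inequality once for each of the $2t$ entries $x_i^0,x_i^1$, we see that the admissible pairs have density at least
\begin{equation}\label{eq:admissible}
 \bigl(2^{-Ms_t-2}\bigr)^{K^{2t}}\geq2^{-M^2s_t}.
\end{equation}

A \emph{scale vector} is a function $\sigma\colon G\to\{0,\dotsc,s\}$. We compare scale vectors coordinatewise, and write $\sigma\vee\tau$ for their coordinatewise maximum. For $U\subseteq G$, the vector $\sigma_U$ agrees with $\sigma$ on $U$ and vanishes elsewhere. Given $(\omega,a)$, define
\begin{gather*}
 F^\sigma(a)=\bigl(F_{t+1}^{\sigma(v)}(\pi,q_v(a))\bigr)_{v\in G},\\
 h(\sigma)=-\log\Pr_{a'\in X}\bigl[F^\sigma(a')=F^\sigma(a)\bigr],\qquad
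 h(\tau\mid\sigma)=h(\tau\vee\sigma)-h(\sigma).
\end{gather*}
So $h(\sigma)$ measures the information about $a$ in the colors at the scales $\sigma$. The function $h$ is nondecreasing, and $h(0)=0$.

\begin{lemma}\label{lem:information}
Apart from a set of density at most $2^{M-\eta}$ among all pairs $(\omega,a)$, every admissible pair has the following properties.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=*]
\item If $\sigma\leq\sigma'$, then $h(\tau\mid\sigma')\leq h(\tau\mid\sigma)+\eta$ for all $\tau$.
\item Increasing one coordinate of $\sigma$ by $1$ increases $h(\sigma)$ by at most $\eta$.
\item If some coordinate of $\sigma$ equals $s$, then $h(\sigma)\geq s/4$.
\item For every $\tau$, every cell $Q$ has a vertex $v$ with $h(\tau_{\{v\}}\mid\tau_{Q\setminus\{v\}})\leq\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (H3) holds for every admissible pair, by sensitivity. For the other properties, fix $\omega$ and choose $a\in X$ at random.

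For (H1), write $y,y',z$ for values of $F^\sigma,F^{\sigma'},F^\tau$. Since $y'$ determines $y$, the expectation of $2^{h(\tau\mid\sigma')-h(\tau\mid\sigma)}$ is at most $\sum_{y',z}\Pr[y']\Pr[z\mid y]=1$. By Markov's inequality, each instance of (H1) fails with probability at most $2^{-\eta}$. In (H2), every class of $F^\sigma$ splits into at most two parts, so each instance fails with probability at most $2^{1-\eta}$.

For (H4), fix $\tau$ and $Q=\{v_1,\dotsc,v_{2^t}\}$. Let $S_0$ be the set of the values $F^{\tau_Q}(a)$, over those $a$ for which $(\omega,a)$ is admissible and this instance fails. For $k=1,\dotsc,2^t$, group together the elements of $S_{k-1}$ that agree outside the coordinate $v_k$. Obtain $S_k$ by deleting the largest element of each group. Because the instance fails, a deleted element has conditional probability below $2^{-\eta}$ given its other coordinates. So each step deletes a set of values of total probability at most $2^{-\eta}$.

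Every element of $S_k$ can be turned into an element of $S_{k-1}$ by increasing the coordinate $v_k$ alone. If $S_{2^t}$ were nonempty, we would thus find two elements of $S_0$, one larger than the other at every vertex of $Q$. The same strict inequalities would then hold at the finest scale $s$, which is impossible because $\cB$ is stuck. Hence $S_0$ has probability at most $2^{t-\eta}$.

Finally, $\log s=O(D^4)$, so there are $2^{O(D^4T)}$ instances in all. Since $T\leq(2K)^D$ and $M=K^{2D}$, the lemma follows from the union bound.
\end{proof}

The next lemma is the core of the proof. It finds a slice and a sequence of scales such that, at each scale, the colors on the slice are almost determined by the colors off the slice. Yet the colors on the slice at the next scale are far from determined. We write the indices of a sequence of scale vectors as superscripts.

\begin{lemma}\label{lem:slice}
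Suppose that $h$ satisfies \textup{(H1)--(H4)}. Then there are a slice $Y$, a nonempty set $V\subseteq Y$, and scale vectors $0=\sigma^0\leq\sigma^1\leq\dotsb\leq\sigma^D$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h(\sigma^D)\leq K\gamma$,
\item $h(\sigma^\ell\mid\sigma^\ell_{G\setminus Y})\leq\gamma$ for $0\leq\ell\leq D$,
\item $h(\sigma^\ell_U\mid\sigma^{\ell-1}_{G\setminus Y})\geq\Lambda\gamma$ for $1\leq\ell\leq D$ and all $U\subseteq V$ with $\abs{U}\geq\abs{V}/\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b=\Lambda^4\gamma$, and let $\beta=2Kb/T$ be $b$ divided by the size of a slice. Note that $b\geq3T\eta$ and $\beta\geq2\eta$.\smallskip

\textbf{Claim:} \textit{Suppose $h(\sigma)\leq\Lambda b$. Then there are a direction $i$, a set $A\subseteq G$ with $\abs{A}\geq T/8^D$, and a vector $\sigma^+\geq\sigma$ with $h(\sigma^+)\leq h(\sigma)+2Db$, such that
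\begin{equation}\label{eq:new}
 h(\sigma^+_U\mid\sigma^-)\geq\beta\abs{U}/2
\end{equation}
whenever $\sigma^-\leq\sigma$ and $U$ is a subset of $A$ that lies in one slice in direction $i$.}\smallskip

For each direction $i$ we define a scale vector $\tau^i$, separately on each slice $Y$ in that direction. List the vertices of $Y$ as $v_1,v_2,\dotsc$, and successively let $\tau^i(v_k)$ be the least number for which
\[
 h\bigl(\tau^i_{\{v_k\}}\bigm|\sigma\vee\tau^i_{\{v_1,\dotsc,v_{k-1}\}}\bigr)\geq\beta.
\]
By (H2), the left side is then at most $2\beta$. The vector on which we condition therefore has $h$-value at most $(\Lambda+2)b\leq s/4-\beta$, and so (H3) guarantees that the required number exists. Summing over all $k$ gives the first inequality below. Summing over $v_k\in U$ and using (H1) gives the second:
\begin{equation}\label{eq:fair}
 h(\tau^i_Y\mid\sigma)\leq2b,\qquad h(\tau^i_U\mid\sigma^-)\geq(\beta-\eta)\abs{U}\quad\text{for }U\subseteq Y,\ \sigma^-\leq\sigma.
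\end{equation}

Let $\tau=\min_i\tau^i$. In each of the $K^{2t}$ cells, mark a vertex given by (H4) for this $\tau$. Some vertex $o\in G$ is opposite to the marked vertex in at least $K^{2t}/T=T/4^t$ cells. The marked vertices of these cells are distinct, because two opposite vertices determine a cell. Among them, choose a set $A$ of size at least $T/(t4^t)\geq T/8^D$ on which $\tau$ agrees with a single $\tau^i$. Put $\sigma^+=\sigma\vee\tau_A$. Then \eqref{eq:new} follows from \eqref{eq:fair}.

To bound $h(\sigma^+)$, let $S$ be the union of the $t$ slices through $o$. Adding these slices one at a time, we obtain $h(\tau_S\mid\sigma)\leq t(2b+\eta)$ from \eqref{eq:fair} and (H1). For $v\in A$, all the other vertices of the cell spanned by $v$ and $o$ lie in $S$. By (H4) and (H1), subsequently adding the vertices of $A$ costs at most $2\eta$ each. Hence
\[
 h(\sigma^+)-h(\sigma)\leq t(2b+\eta)+2T\eta\leq(2t+1)b\leq 2Db,
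\]
which proves the claim.\smallskip

Starting from the zero vector, apply the claim for $D^28^D$ rounds, each time replacing $\sigma$ by $\sigma^+$. The value of $h$ never exceeds $2D^38^Db\leq\Lambda b$. Some $D8^D$ of the rounds have the same direction $i$, and an average vertex lies in at least $D$ of their sets $A$. Since $\binom{x}{D}\geq x-D+1$ for integers $x\geq 0$, some $D$ of these sets have an intersection $A^*$ with
\[
 \abs{A^*}\geq T\Big/\binom{D8^D}{D}\geq2T/\Lambda.
\]
Let $\sigma^\ell$ be the vector produced by the $\ell$th of these $D$ rounds, and let $\sigma^0=0$. Then (i) holds.

Let $Y_1,\dotsc,Y_{2K}$ be the slices in direction $i$. By (H1), for every $\ell$ we have
\[
 \sum_r h(\sigma^\ell\mid\sigma^\ell_{G\setminus Y_r})
 \leq\sum_r\Bigl(h(\sigma^\ell_{Y_r}\mid\sigma^\ell_{Y_1\cup\dotsb\cup Y_{r-1}})+\eta\Bigr)
 =h(\sigma^\ell)+2K\eta\leq2\Lambda b.
\]
At least $2K/\Lambda$ of the slices satisfy $\abs{A^*\cap Y_r}\geq\abs{Y_r}/\Lambda$. One of them, which we call $Y$, therefore has
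\[
 \sum_{\ell=1}^D h(\sigma^\ell\mid\sigma^\ell_{G\setminus Y})\leq D\Lambda^2b/K\leq\gamma.
\]
This gives (ii). Put $V=A^*\cap Y$. The $\ell$th chosen round started from a vector that is at least $\sigma^{\ell-1}$. So \eqref{eq:new} bounds the left side of (iii) from below by $b/(2\Lambda^2)\geq\Lambda\gamma$.
\end{proof}

The number of choices for $(Y,V,\sigma^1,\dotsc,\sigma^D)$ is $2^{O(D^5T)}\leq2^M$. By \eqref{eq:admissible} and the two lemmas, we can fix one choice for which the set $\cG$ of pairs $(\omega,a)$ satisfying (i)--(iii) has density at least
\[
 2^{-M}\bigl(2^{-M^2s_t}-2^{M-\eta}\bigr)\geq2^{-\eta}.
\]

\section{The proof of Proposition~\ref{prop:main}}\label{sec:proof}
Properties (i)--(iii) concern a single variable $a$. We first use swaps to obtain $D$ variables that all have these properties. We then sort the variables by significance, and finally choose two values for each of them.

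\paragraph{From one variable to many.}
Let $Y=\{v:v_i=r\}$. For a pair $(\omega,a)$, write $x_i^r=(\theta,p_1,\dotsc,p_N)$. Since $i\leq t$, each $p_j$ has a coordinate in $X=X_{t+1}$, which we call $z_j$. Let $\sw_j(\omega,a)$ be the pair obtained by exchanging $a$ with $z_j$ and replacing $\pi$ by $\pi\rho$, with $\rho$ as in \eqref{eq:swap}. The map $\sw_j$ is a bijection, and it preserves the word $f_\pi(q_v(a))$ at every $v\in Y$.

Each of the $N$ sets $\sw_j^{-1}(\cG)$ has density at least $2^{-\eta}$. By Jensen's inequality, the intersection of $D$ of them, chosen independently at random, has expected density at least $2^{-D\eta}$. So there are $D$ distinct indices for which the intersection has density at least $2^{-D\eta}-D^2/N\geq2^{-\gamma}$. We rename these indices $1,\dotsc,D$. Fix everything in $(\omega,a)$ except $z=(z_1,\dotsc,z_D)$, in such a way that
\[
 Z=\{z\in X^D:\sw_j(\omega,a)\in\cG\text{ for all }j\in[D]\}
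\]
has density at least $2^{-\gamma}$. For $v\in V$, let $g_v(z)$ be the word $f_\pi(q_v(a))$. In this word the codes of $z_1,\dotsc,z_D$ occupy fixed disjoint sets of positions, and the other letters do not depend on $z$.

Consider the pair $\sw_j(\omega,a)$. Its second entry is $z_j$. Its array does not depend on $z_j$, and depends on the other coordinates of $z$ only through the entry $x_i^r$. This lets us make two definitions, in both of which the colors are computed in $\sw_j(\omega,a)$. A \emph{$j$-line} is a subset of $X^D$ obtained by fixing all coordinates but the $j$th.
\begin{itemize}
\item The colors at the scales $\sigma^\ell$ on $G\setminus Y$ are a function of $z_j$ alone. They define a partition of $X$. Let $C_{j,\ell}(z_j)$ be the part that contains $z_j$.
\item For $v\in V$, the color of $v$ at the scale $\sigma^\ell(v)$ partitions each $j$-line. The parts are intervals in the ordering induced by $g_v$, and the partition becomes finer as $\ell$ grows. Let $I^v_{j,\ell}(z)$ be the part that contains $z$, regarded as a subset of $X$.
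\end{itemize}
For $z\in Z$ and $j\in[D]$, properties (i)--(iii) imply the following.
\begin{enumerate}[label=(Z\arabic*),leftmargin=*]
\item The set $C_{j,\ell}(z_j)$ has density at least $2^{-K\gamma}$ in $X$.
\item A random element of $C_{j,\ell}(z_j)$ lies in $\bigcap_{v\in V}I^v_{j,\ell}(z)$ with probability at least $2^{-\gamma}$.
\item If $\ell\geq1$, $U\subseteq V$ and $\abs{U}\geq\abs{V}/\Lambda$, then a random element of $C_{j,\ell-1}(z_j)$ lies in $\bigcap_{v\in U}I^v_{j,\ell}(z)$ with probability at most $2^{-\Lambda\gamma}$.
\end{enumerate}

\paragraph{Sorting the variables.}
The next lemma arranges that a step in a later variable is shorter than any step in an earlier variable that changes color.

\begin{lemma}\label{lem:sort}
After renumbering the variables, there are a set $V'\subseteq V$ with $\abs{V'}\geq\abs{V}/D!$, sets $C_\ell$ of the form $C_{\ell,\ell-1}(\cdot)$, and a set $Z'\subseteq Z\cap(C_1\times\dotsb\times C_D)$ of density at least $2^{-(D+2)\gamma}$ in this product, with the following property.

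Let $v\in V'$ and $\ell<\ell'$. Let $z,z',z''\in Z'$, where $z'$ is on the $\ell$-line through $z$, and $z''$ is on the $\ell'$-line through $z$. If $z'_\ell\notin I^v_{\ell,\ell}(z)$ and $g_v(z)\before g_v(z')$, then $g_v(z'')\before g_v(z')$.
\end{lemma}
\begin{proof}
Let $R^v_{j,\ell}(z)$ be the largest value of $g_v$ on the part $I^v_{j,\ell}(z)$ of the $j$-line through $z$. It is nonincreasing in $\ell$. For $z\in Z$ and $v\in V$, define a permutation $j_1,\dotsc,j_D$ of $[D]$ by letting $j_\ell$ be an unused index $j$ that maximizes $R^v_{j,\ell}(z)$.

For each $z$, at least $\abs{V}/D!$ vertices give the same permutation. Losing a factor of at most $D!\,2^T\leq2^\gamma$ in density, we may assume that this set $V'$ and this permutation do not depend on $z$. Renumber the variables so that $j_\ell=\ell$. For the remaining points $z$, for $v\in V'$ and for $\ell<\ell'$ we then have
\begin{equation}\label{eq:sorted}
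 R^v_{\ell',\ell'-1}(z)\beforeq R^v_{\ell',\ell}(z)\beforeq R^v_{\ell,\ell}(z).
\end{equation}

The products $\prod_\ell C_{\ell,\ell-1}(z_\ell)$ partition $X^D$. Pass to one of them in which the remaining points have density at least $2^{-2\gamma}$. By (Z2), the remaining points on any $\ell$-line fall into at most $2^\gamma$ of the disjoint sets $\bigcap_{v\in V}I^v_{\ell,\ell-1}(z)$. For $\ell=1,\dotsc,D$ in turn, keep on each $\ell$-line only the points in the most popular of these sets. This leaves a set $Z'$ of the required density. For $z,z',z''$ as in the statement, \eqref{eq:sorted} gives
\[
 g_v(z'')\beforeq R^v_{\ell',\ell'-1}(z)\beforeq R^v_{\ell,\ell}(z)\before g_v(z').\qedhere
\]
\end{proof}

\paragraph{Choosing the values.}
Put $\nu=D5^D$ and $e_\ell=(2\nu)^{D-\ell}(D+2)\gamma$. Since $D$ is large and $\Lambda=2^{10D^2}$, we have
\begin{equation}\label{eq:room}
 \nu e_\ell\leq\Lambda\gamma/2\qquad\text{and}\qquad 2^{D+1}\nu^2\cdot D!\,(2\nu^2)^D\leq\Lambda.
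\end{equation}
For $x\in X$, let $\abs{x}$ be the number of $1$'s in its code. We choose pairs $z_j^0,z_j^1\in C_j$, starting from $j=D$. Once they are chosen for all $j>\ell$, we write $z^u=(z_j^{u_j})_{j>\ell}$ for $u=(u_{\ell+1},\dotsc,u_D)\in\{0,1\}^{D-\ell}$. At that stage we shall have a set $V_\ell\subseteq V'$ of size at least $\abs{V'}/(2\nu^2)^{D-\ell}$, and a set $Z_\ell$ of density at least $2^{-e_\ell}$ in $C_1\times\dotsb\times C_\ell$, such that
\begin{enumerate}[label=(\alph*)]
\item $(y,z^u)\in Z'$ for all $y\in Z_\ell$ and all $u$;
\item $u\mapsto g_v(y,z^u)$ is increasing along $<_{\lex}$, for all $y\in Z_\ell$ and $v\in V_\ell$;
\item for $j>\ell$ the elements $z_j^0,z_j^1$ have different heights, and any two of the numbers $m_j=\bigl\lvert\abs{z_j^0}-\abs{z_j^1}\bigr\rvert$ differ by a factor greater than $2$.
\end{enumerate}
For $\ell=D$ we take $V_D=V'$ and $Z_D=Z'$. When we reach $\ell=0$, the words $g_v(z^u)$ form a lacunary increasing $D$-cube for any $v\in V_0$. So it remains to pass from $\ell$ to $\ell-1$.

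Choose $y\in C_1\times\dotsb\times C_{\ell-1}$ and $a_1,\dotsc,a_\nu\in C_\ell$ independently at random. By Jensen's inequality, with probability at least $2^{-\nu e_\ell}$ all the points $(y,a_k)$ lie in $Z_\ell$. Call such an outcome \emph{successful} if, in addition, for all $k\neq k'$ and all $u$,
\begin{itemize}
\item $a_k$ and $a_{k'}$ have different heights, and
\item fewer than $\abs{V}/\Lambda$ vertices $v\in V$ satisfy $a_{k'}\in I^v_{\ell,\ell}(y,a_k,z^u)$.
\end{itemize}
By (Z1), and by (Z3) with a union bound over $U$, these two requirements remove probability at most
\[
 \nu^2\bigl(2^{K\gamma}/N+2^{D+T}2^{-\Lambda\gamma}\bigr)\leq2^{-\Lambda\gamma/2-1}.
\]
By \eqref{eq:room}, the probability of success is thus at least $2^{-\nu e_\ell-1}$.

Fix a successful outcome. For all but at most $2^D\nu^2\abs{V}/\Lambda\leq\abs{V_\ell}/2$ of the vertices $v\in V_\ell$, we have $a_{k'}\notin I^v_{\ell,\ell}(y,a_k,z^u)$ for all $k\neq k'$ and all $u$. Fix such a vertex, and write $w(k,u)=g_v(y,a_k,z^u)$. If $u$ and $u'$ differ in one position, then Lemma~\ref{lem:sort} says that
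\begin{equation}\label{eq:step}
 w(k,u)\before w(k',u)\quad\text{implies}\quad w(k,u')\before w(k',u).
\end{equation}
In this situation we also have $w(k,u')\before w(k',u')$, for otherwise \eqref{eq:step} would give $w(k',u)\before w(k,u')$ as well. So the order of $w(1,u),\dotsc,w(\nu,u)$ does not depend on $u$. List the indices in this order as $k_1,\dotsc,k_\nu$. We can walk between any two values of $u$ by changing at most $D$ positions, one at a time. Hence \eqref{eq:step} yields
\[
 w(k_p,u')\before w(k_{p+D},u)\qquad\text{for all }u,u'\text{ and all }p\leq\nu-D.
\]

Among the $5^D$ indices $k_D,k_{2D},\dotsc,k_\nu$ there are two, say $k$ listed before $k'$, such that
\[
 \bigl\lfloor2\abs{a_k}/m_j\bigr\rfloor\equiv\bigl\lfloor2\abs{a_{k'}}/m_j\bigr\rfloor\pmod5\qquad\text{for all }j>\ell.
\]
The distance between $\abs{a_k}$ and $\abs{a_{k'}}$ then lies in none of the intervals $[m_j/2,2m_j]$. So the choice $(z_\ell^0,z_\ell^1)=(a_k,a_{k'})$ satisfies (a)--(c) for this $y$ and this $v$.

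For each successful outcome, one pair $(k,k')$ serves at least $\abs{V_\ell}/(2\nu^2)$ vertices. There are at most $\nu^22^T$ possibilities for the pair and for the set of vertices that it serves. Fix the most likely possibility, and call its vertex set $V_{\ell-1}$. By averaging, we can also fix $a_1,\dotsc,a_\nu$ so that the set $Z_{\ell-1}$ of those $y$ that lead to this possibility has density at least
\[
 2^{-\nu e_\ell-1-T}/\nu^2\geq2^{-2\nu e_\ell}=2^{-e_{\ell-1}}.
\]
This completes the step. Both cases of Lemma~\ref{lem:dichotomy} therefore lead to a lacunary increasing $D$-cube, and Proposition~\ref{prop:main} follows.\qed

\section{Open problems}\label{sec:open}
\begin{itemize}
\item Our bounds place $\log\log m(d)$ between $d-o(1)$ and $O(d^4)$. We do not know whether it is linear in $d$, which is the strongest reading of the prediction in \cite{bs}. The same gap remains in Theorem~\ref{thm:main}. The proof loses a power of the size of the grid $G$ in each of $D$ steps, so a linear bound seems to need a different approach.

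\item For alphabets with $k\geq3$ letters, the ordering theorem of \cite{bs} is at least as costly as the multidimensional Hales--Jewett theorem. Can it be bounded by composing the Hales--Jewett function for $k$ letters with a bounded number of exponentials?
\end{itemize}

\end{document}
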